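\documentclass[aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Square-root splitting of the localization transition in a
non-Hermitian quasiperiodic lattice with two frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonreciprocal chain whose real and imaginary quasiperiodic potentials share
one frequency has a single delocalization-localization (DL) transition at an
analytically known point. For unequal frequencies, numerical work suggests a
mixed phase. We prove that this phase exists for every pair of hoppings
$0<t_l<t_r$ and for almost every pair of frequencies, including the golden and
bronze means. Localization is defined here by the Lyapunov exponent. A weak
imaginary potential $V_i$ shifts the onset of localization by an amount of
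exact order $\sqrt{V_i}$, whereas the last extended states disappear within
$O(V_i)$ of the unperturbed transition. Near the band edge we obtain the
scaling forms of the Lyapunov exponent, of the two-dimensional density of
states and of the mobility edge. We also give a bound on the delocalized phase
that holds at all potential strengths, and closed forms for both phase
boundaries as $t_l\to0$. In the mixed region that we construct, the localized
states coexist with extended states under periodic boundary conditions (PBC)
and with skin modes under open boundary conditions (OBC).
\end{abstract}
\maketitle

\section{Introduction}

Disorder can stop the propagation of waves \cite{Anderson}. In one dimension an
arbitrarily weak random potential does so, while a quasiperiodic potential
allows a DL transition at finite strength. The standard example is the
Aubry-Andr\'e-Harper (AAH) model, in which states of all energies localize
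together \cite{AA}.

Non-Hermiticity provides another route to a transition. In the Hatano-Nelson
chain \cite{HN}, a state stays localized as long as its Lyapunov exponent (LE)
exceeds the hopping asymmetry \cite{GK}. The AAH model has been studied with
asymmetric hopping \cite{Jiang}, with a complex potential \cite{Longhi}, and
with both \cite{LZC}. Avila's global theory \cite{Avila} underlies the
analytical results on these models, the rigorous theory of their density of
states (DOS) \cite{WWYZ}, and much of the recent work on their phase diagrams
and mobility edges \cite{Zhang,Shao}. All these works concern a single
frequency. Two-dimensional spectra are known for a different solvable class of
operators \cite{WYZ}.

Acharya and Datta \cite{AD} considered hoppings $t_l<t_r$ together with real
and imaginary cosine potentials of strengths $V_r$ and $V_i$. For equal
frequencies and a phase offset $\delta$, they found the critical line
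$V_r^2+V_i^2+2V_rV_i|\sin\delta|=4t_r^2$. For unequal frequencies, at $t_l=0.6$
and $t_r=0.8$, their numerics showed a mixed phase. They described its
boundaries by the line $V_r+V_i=2t_r$ and, approximately, by the circle
$(V_r-2t_r)^2+(V_i-2t_r)^2=4t_r^2$.

We know of no derivation of this phase. With two frequencies, complexifying the
phases does not in general make the transfer matrices uniformly hyperbolic
\cite{DK}, so the usual method fails. Large-coupling results \cite{Bourgain,DK}
do not help at moderate asymmetry: the relevant coupling is $\sqrt{t_r/t_l}$,
which is only $1.15$ in the example above.

In this work we prove that the transition splits for every $0<t_l<t_r$. For
small $V_i$ the mixed phase contains the region
\[
 C V_i<\ln(2t_r/V_r)<c\sqrt{V_i},
\]
with explicit positive constants, and the exponent $1/2$ is optimal. The main
step is a calculation of the LE inside the complex spectrum. It combines an
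exact factorization of the AAH Hamiltonian at its band edge with a comparison
of determinants, and it requires no smallness of the hopping.

Section~\ref{model} introduces the model, and Sec.~\ref{analytic} contains the
calculation of the LE. The phase diagram and the eigenstates under PBC and OBC
are discussed in Sec.~\ref{results}. Section~\ref{conclusion} summarizes the
results and what remains open. Three auxiliary arguments are placed in the
appendices.

\section{Model}\label{model}

We study the chain of Ref.~\cite{AD},
\begin{equation}\label{H}
 E\psi_n=t_r\psi_{n+1}+t_l\psi_{n-1}+V_n\psi_n,\qquad
 V_n=V_r\cos x_n+iV_i\cos y_n,
\end{equation}
with $0<t_l<t_r$ and $V_r,V_i>0$. Here $x_n=x+n\omega_r$, $y_n=y+n\omega_i$ and
$\omega_{r,i}=2\pi\beta_{r,i}$. We write $\theta=(x,y)$ and
$\omega=(\omega_r,\omega_i)$, and $\av{\cdot}$ denotes the average over all
angles. The letters $C,c$ stand for positive constants. We assume throughout
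that
\begin{equation}\label{DC}
 \operatorname{dist}(k_1\beta_r+k_2\beta_i,\mathbb Z)\ge c|k|^{-3},
 \qquad k\in\mathbb Z^2\setminus\{0\}.
\end{equation}
Almost every pair satisfies this condition. So does the pair
$\beta_r=(\sqrt5-1)/2$, $\beta_i=(\sqrt{13}-3)/2$ of Ref.~\cite{AD}. Indeed, if
$m$ is the nearest integer, $k_1\beta_r+k_2\beta_i-m$ is a nonzero algebraic
integer of $\mathbb Q(\sqrt5,\sqrt{13})$. Its norm has modulus at least one, and
its other three conjugates are $O(|k|)$.

Set $t=\sqrt{t_lt_r}$, $\eta=\ln(t_r/t)$, $a=V_r/2$ and $b=V_i/2$. The
substitution $\psi_n=e^{-\eta n}\varphi_n$ turns Eq.~\eqref{H} into
$J\varphi=E\varphi$, where
\begin{equation}
 J=A+2ib\cos y_n,\qquad A=t(S+S^{-1})+2a\cos x_n,\qquad
 (S\varphi)_n=\varphi_{n+1}.
\end{equation}
Thus $A$ is the Hermitian AAH Hamiltonian. Let $T_n$ be the product of the
transfer matrices
$\left(\begin{smallmatrix}(E-V_j)/t&-1\\1&0\end{smallmatrix}\right)$ over
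$j=n,\dots,1$, and define
\begin{equation}
 \gamma(E)=\lim_{n\to\infty}\frac{\av{\ln\|T_n\|}}{n},\qquad
 u(E)=\ln t+\gamma(E)=\int\ln|E-E'|\,d\mu(E').
\end{equation}
The last equality defines the DOS $\mu=\nabla^2u/2\pi$. It is a probability
measure because $u$ is subharmonic and $u-\ln|E|\to0$ at infinity.

Solutions of Eq.~\eqref{H} have exponents $\pm\gamma-\eta$. As usual
\cite{GK,AD}, we call an energy \emph{localized} if $\gamma>\eta$, that is, if
$u>\ln t_r$. Let $u_-$ and $u_+$ be the minimum and maximum of $u$ on
$\operatorname{supp}\mu$. By the minimum principle, $u_-$ is also the minimum
over the whole plane. The phase is delocalized for $u_+<\ln t_r$, localized for
$u_->\ln t_r$, and \emph{mixed} for
\begin{equation}\label{mixed}
 u_-<\ln t_r<u_+ .
\end{equation}
The single transition at equal frequencies corresponds to $u_-=u_+$.
Sections~\ref{pbc} and \ref{obc} show what these definitions imply for the
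eigenvectors of finite chains.

\section{Analytical determination of the phase boundaries}\label{analytic}

\subsection{Known results used}

(K1) The function $u$ is jointly continuous in $(E,a,b,t)$, including at $t=0$,
where $u=\av{\ln|E-V_0|}$. On a compact set of parameters with $t>0$ and
$\gamma>0$, for each $\epsilon>0$ and all large $\ell$,
\begin{equation}\label{LDT}
 \operatorname{Prob}\{\theta:|\ell^{-1}\ln\|T_\ell\|-\gamma|\ge\epsilon\}
 \le e^{-\ell^\sigma}
\end{equation}
with a fixed $\sigma>0$. These statements follow from Theorems 1.1 and 1.2 of
Ref.~\cite{DK}. Those theorems concern real analytic cocycles, and we apply them
to the action $X\mapsto TXT^\dagger$ on Hermitian $2\times2$ matrices. This
action has norm $\|T\|^2$, and its top exponent is simple when $\gamma>0$. To
reach $t=0$ one uses the matrices
$\left(\begin{smallmatrix}E-V_j&-t\\t&0\end{smallmatrix}\right)$. We also use the
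bound $\|T_n\|\le C_\epsilon e^{(\gamma+\epsilon)n}$, uniform in $\theta$ and in
bounded $E$ \cite{Furman}, and Herman's bound $u\ge\ln\max(a,b,t)$
\cite{Herman}.

(K2) The operators $X=\sum_jX_j(x_n,y_n)S^j$ generate a von Neumann algebra with
trace $\tau(X)=\av{X_0}$ and trace norm $\|X\|_1=\tau|X|$. Its Fuglede-Kadison
determinant, $\ln\Delta(X)=\tau\ln|X|$, is multiplicative and satisfies
$\Delta(e^X)=|e^{\tau X}|$ and $\Delta(1+XY)=\Delta(1+YX)$ \cite{FK}. By
Deninger's theorem \cite{Deninger}, $\ln\Delta(1+X_1S+X_2S^2)$ is the sum of the
positive LEs of the associated recursion when $X_2$ is invertible. Hence
\begin{equation}
 u(E)=\ln\Delta(E-J),
\end{equation}
and $\mu$ is supported in the spectrum of $J$. Finally, the $L^1$ distance
between the singular-value functions of $X$ and $X'$ is at most $\|X-X'\|_1$
\cite{DDP}.

(K3) Let $a>t$, and let $\Sigma$, $N$ and $u_0$ be the spectrum, the integrated
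DOS and the function $u$ of $A$. Then $|\Sigma|=4(a-t)$ \cite{AK}, and
$u_0=\ln a$ on $\Sigma$ \cite{BJ}. The function $N$ is $1/2$-H\"older
continuous, and at phase $x=0$ every bounded solution of $A\varphi=E\varphi$
with $\varphi_0=1$ decays exponentially \cite{AJ}. The last statement is the
almost localization theorem of Ref.~\cite{AJ}, for a phase whose only resonance
is the trivial one.

\subsection{Upper bounds on the LE}

Let $a>t$, $E=s+iv$ and $h=|v|+V_i$. Then $E-J=X+iB$ with Hermitian $X=s-A$ and
$-h\le B\le h$. The operator $P=(h-B)/2h$ lies between $0$ and $1$, and
$U=(X-ih)(X+ih)^{-1}$ is unitary. Since $X+iB=(X+ih)[1-(1-U)P]$,
\[
 \frac{\Delta(X+iB)}{\Delta(X+ih)}=\Delta\big(1-P+P^{1/2}UP^{1/2}\big)\le1 .
\]
The inequality holds because the last operator is a compression of the unitary
$1\oplus U$. This is the analog of a known matrix inequality \cite{Bhatia}, and
it gives
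\begin{equation}\label{compare}
 u(s+iv)\le u_0(s+ih).
\end{equation}

The function $u_0(s+ih)-u_0(s)=\frac12\int\ln[1+h^2/(s-s')^2]\,dN(s')$ is
nonnegative, and its integral over real $s$ equals $\pi h$. Averaging it over
$\Sigma$ and using (K3), we find
\begin{equation}\label{minbound}
 \min_s u(s+iv)\le\ln a+\frac{\pi(|v|+V_i)}{2(V_r-2t)} .
\end{equation}

Every $E\in\operatorname{supp}\mu$ lies within $V_i$ of some $s_*\in\Sigma$. So
Eq.~\eqref{compare} and the H\"older continuity of $N$ give
\begin{equation}\label{maxbound}
 u_+-\ln a\le\sup_{s_*\in\Sigma}\int\ln\Big(1+\frac{3V_i}{|s_*-s'|}\Big)dN(s')
 \le C\sqrt{V_i},
\end{equation}
where $C$ depends on $a$, $t$ and $\beta_r$.

\subsection{LE near the band edge}\label{edge}

Fix $t>0$, $a_0>t$ and $R>0$, and let $e(a)=\max\Sigma$. Appendix~\ref{ground}
shows that at $a=a_0$ the dual equation
\begin{equation}\label{dual}
 (\mathcal L_af)(k)\equiv2t\cos k\,f(k)+a[f(k+\omega_r)+f(k-\omega_r)]=e(a)f(k)
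\end{equation}
has a strictly positive, analytic, $2\pi$-periodic solution. We normalize it by
$\av{f^2}=1$ and define
\begin{equation}\label{kw}
 \frac1\kappa=\Big\langle\frac{1}{af(k)f(k+\omega_r)}\Big\rangle,\qquad
 w=\av{f(k)f(k+\omega_i)} .
\end{equation}
Both numbers are positive because $f$ is. We shall prove that, as $b\to0$,
\begin{equation}\label{law}
 \boxed{\;u\big(e(a)+bz\big)=\ln a+\sqrt b\,\Psi(z)+O(b^{3/5}),\qquad
 \Psi(z)=\frac{1}{\sqrt\kappa}\Big\langle\re\sqrt{z-2iw\cos y}\Big\rangle\;}
\end{equation}
uniformly for complex $|z|\le R$ and $|a-a_0|\le R\sqrt b$. The square root is
the principal one.

For these values of $a$, Appendix~\ref{ground} supplies a normalized, positive
and uniformly analytic function that solves Eq.~\eqref{dual} up to $O(b^{3/2})$.
It differs from the solution at $a_0$ by $O(\sqrt b)$. In the calculation, $f$
denotes this function, and $\kappa,w$ are computed from it. This changes
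$\sqrt b\,\Psi$ only by $O(b^{3/4})$.

\emph{Factorization.} For $g(k)=\sum g_me^{imk}$ write $\hat g=\sum g_mS^m$. Let
\[
 W=e^{ix_n},\qquad Y=1-W,\qquad F=\hat f,\qquad K=a\hat g
 \quad\text{with}\quad g(k)=f(k)f(k+\omega_r).
\]
Moving $W$ from the right of a hatted function to its left shifts $k$ by
$\omega_r$. Hence $aFWF=WK$, and $WKW^\dagger$ has the symbol $ag(k-\omega_r)$.
For any real $e$, expansion of both sides then gives a ground-state transform in
the dual variable,
\begin{equation}\label{factor}
 F(e-A)F=YKY^\dagger+\big[f\,(e-\mathcal L_a)f\big]^{\wedge}.
\end{equation}
With $E=e(a)+bz$ it follows that
\begin{equation}\label{three}
 F(E-J)F=YKY^\dagger+bQ+\mathcal R,\qquad Q=F(z-2i\cos y_n)F,\qquad
 \|\mathcal R\|=O(b^{3/2}).
\end{equation}
Since $|f_m|=|f_{-m}|$, the diagonal part of $Q$ is $q=z-2iw\cos y_n$. The
diagonal part of $K^{-1}$ is $1/\kappa$. The off-diagonal entries of both
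operators decay exponentially, uniformly in $b$. Note also that
$\Delta(K)=a\Delta(F)^2$.

\emph{Reduction to a diagonal operator.} Let $\Lambda=\ln(1/b)$, and introduce
the diagonal operators
\[
 Z=1-(1-b)W,\qquad M=|Z|^2+b,\qquad \rho=b/M .
\]
Here $|Z|^2=b^2+4(1-b)\sin^2(x_n/2)$, so that
\[
 |Z|\ge b,\qquad \av{|Z|^{-1}}=O(\Lambda),\qquad
 |Z|/M\le\min(|Z|^{-1},b^{-1/2}),\qquad \rho\le\sqrt b/|Z| .
\]
For $j\ne0$, condition \eqref{DC} implies that at least one of $|Z(x)|$ and
$|Z(x+j\omega_r)|$ exceeds $c|j|^{-3}$. Therefore
$\av{|Z(x)|^{-1}|Z(x+j\omega_r)|^{-1}}\le C|j|^3\Lambda$. Summing over $j$, we
obtain
\begin{equation}\label{sparse}
 \big\|\,|Z|^{-1}\mathcal O\,|Z|^{-1}\big\|_1=O(\Lambda)
\end{equation}
for any $\mathcal O$ with zero diagonal and exponentially decaying entries.

Write $\doteq$ for equality up to a term of trace norm $O(b\Lambda)$. Multiply
Eq.~\eqref{three} by $M^{-1}Z^\dagger$ on the left and by
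$(Z^\dagger)^{-1}K^{-1}$ on the right, and call the result $X'$. Since $Y=Z-bW$,
\[
 YKY^\dagger=ZKZ^\dagger-bWKZ^\dagger-bYKW^\dagger .
\]
The contributions to $X'$ are as follows.
\begin{itemize}
\item The first of these terms gives $|Z|^2/M=1-\rho$.
\item The second gives $-bM^{-1}Z^\dagger W\doteq0$.
\item The third gives $\doteq0$, because $M^{-1}Z^\dagger Y$ is uniformly
bounded and $\|Z^{-1}\|_1=O(\Lambda)$.
\item $\mathcal R$ gives a term of trace norm $O(b^{-1/2}b^{3/2}\Lambda)$.
\item The diagonal part of $bQ$ gives $\rho qK^{-1}$. Its off-diagonal part
gives $\doteq0$ by Eq.~\eqref{sparse}.
\end{itemize}
Thus $X'\doteq D+G$, where
\[
 D=1-\rho+\frac{\rho q}{\kappa}=\frac{|Z|^2+bq/\kappa}{M},\qquad
 G=\rho q\,(K^{-1}-\kappa^{-1}).
\]
The operator $G$ is uniformly bounded and has zero diagonal, so
$\Delta(e^{-G})=1$. Since $|1-D|\le C\rho$, Eq.~\eqref{sparse} gives
$G^2\doteq0$ and $G(1-D)\doteq0$. Hence $X=e^{-G}X'$ satisfies
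$X\doteq(1-G)(D+G)\doteq D$. Multiplicativity of the determinant now yields
\begin{equation}\label{XD}
 \|X-D\|_1=O(b\Lambda),\qquad \ln\Delta(X)=u(E)-\ln a-\av{\ln M}.
\end{equation}

\emph{Comparison of the determinants.} Closeness in trace norm is not enough,
because very small singular values could lower $\Delta(X)$. Let $\nu_X(s)$ be
the trace of the spectral projection of $|X|$ on $[0,s]$. For any $s_0>0$,
\begin{equation}\label{split}
 \ln\Delta(X)=\tau\ln\max(|X|,s_0)-\int_0^{s_0}\nu_X(s)\frac{ds}{s},
\end{equation}
and the same identity holds for $D$. We take $s_0=b^{1/3}$. By (K2), the first
terms for $X$ and $D$ differ by $O(b\Lambda/s_0)=O(b^{2/3}\Lambda)$.

If $|D|\le s\le1/2$, then $|Z|^2\le Cb$ and
$\big||Z|^2+b\re z/\kappa\big|\le Cbs$. This confines $x$ to a set of length
$O(\sqrt{bs})$. So $\nu_D(s)\le C\sqrt{bs}$, and the integral in
Eq.~\eqref{split} is $O(b^{2/3})$ for $D$. Using (K2) again,
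\[
 \nu_X(s_0)\le\nu_D(2s_0)+\|X-D\|_1/s_0=O(b^{2/3}\Lambda).
\]

We have $X=X_1(E-J)X_2$ with $X_1^{-1}=F^{-1}(Z^\dagger)^{-1}Me^{G}$ and
$X_2^{-1}=KZ^\dagger F^{-1}$. Both are uniformly bounded, since
$M/|Z|\le|Z|+1$. Hence $\nu_X(s)\le\nu_{E-J}(Cs)$. Herman's bound keeps $\gamma$
away from zero, and Appendix~\ref{wegner} then gives
\begin{equation}\label{weg}
 \nu_{E-J}(s)\le C\exp[-c\ln^\sigma(1/s)].
\end{equation}
Split the integral for $X$ at $s_1=\exp(-\Lambda^{2/\sigma})$. The part above
$s_1$ is at most $\nu_X(s_0)\Lambda^{2/\sigma}$. The part below $s_1$ is
$O(e^{-c\Lambda^2})$ by Eq.~\eqref{weg}. Altogether,
\[
 \ln\Delta(X)-\ln\Delta(D)=O(b^{2/3}\Lambda^{1+2/\sigma})=O(b^{3/5}).
\]

\emph{Evaluation.} Together with Eq.~\eqref{XD}, this gives
\[
 u(E)-\ln a=\big\langle\ln\big||Z|^2+bq/\kappa\big|\big\rangle+O(b^{3/5}).
\]
Now $|Z|^2+bq/\kappa=(1-b)(2-2\cos x+\zeta)$ with $\zeta=bq/\kappa+O(b^2)$
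independent of $x$. Jensen's formula gives
\[
 \av{\ln|2-2\cos x+\zeta|}_x=2\re\operatorname{arcsinh}(\sqrt\zeta/2)
 =\re\sqrt{bq/\kappa}+O(b),
\]
where we used that $\re\sqrt\zeta$ is $1/2$-H\"older on the whole plane.
Averaging over $y$ proves Eq.~\eqref{law}.

\subsection{A lower bound at all potential strengths}

Herman's argument \cite{Herman} can be applied to the distribution of the LE
over the eigenstates. On an open chain of $L$ sites, consider
\[
 J_L(\xi)=\operatorname{diag}(ae^{ix_n}+ibe^{iy_n})+\xi t(S+S^{-1})
 +\xi^2\operatorname{diag}(ae^{-ix_n}+ibe^{-iy_n}),
\]
and let $\mathcal E_j(\xi)$ be its eigenvalues. The function
$\mathcal U(\mathcal E,\xi)=\int\ln|\mathcal E-\xi E'|\,d\mu(E')$ is
plurisubharmonic. Therefore
$L^{-1}\sum_j[\mathcal U(\mathcal E_j(\xi),\xi)-\ln t_r]_+$ is subharmonic in
$\xi$, where $[s]_+=\max(s,0)$.

For $|\xi|=1$, the matrix $J_L(\xi)/\xi$ is the open chain at shifted phases,
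and $\mathcal U=u(\mathcal E_j/\xi)$. At $\xi=0$ the matrix is diagonal, and
$\mathcal U=\ln|\mathcal E_j|$. We apply the sub-mean inequality on the unit
circle, average over $\theta$, and let $L\to\infty$ using
Appendix~\ref{finite}. The result is
\begin{equation}\label{global}
 \int[u-\ln t_r]_+\,d\mu\ \ge\
 \Big\langle\Big[\ln\frac{|V_r+V_ie^{i\vartheta}|}{2t_r}\Big]_+\Big\rangle .
\end{equation}
Thus a positive fraction of the states is localized whenever $V_r+V_i>2t_r$,
for every $0<t_l<t_r$.

\section{Results and discussion}\label{results}

We first determine the mixed phase at weak $V_i$ and at strong nonreciprocity.
We then describe its eigenstates under the two boundary conditions.

\subsection{Appearance of the mixed phase}

The convergence in Eq.~\eqref{law} is locally uniform, so we may take the
Laplacian in the sense of distributions. For $\re\sqrt z$, the measure
$\nabla^2/2\pi$ has linear density $1/(2\pi\sqrt{|z|})$ on the negative axis. In
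the variable $z=z_1+iz_2$, the measure $\mu/\sqrt b$ therefore converges to
\begin{equation}\label{dos}
 \frac{dz_1\,dz_2}{2\pi^2\sqrt{\kappa|z_1|\,(4w^2-z_2^2)}},\qquad
 z_1<0,\quad|z_2|<2w .
\end{equation}
The band edge thus widens into a half-strip. At its corner $z=2iw$, using
$\av{\sqrt{1-\cos y}}=2\sqrt2/\pi$,
\begin{equation}\label{Gamma}
 \sqrt b\,\Psi(2iw)=\Gamma\sqrt{V_i},\qquad
 \Gamma=\frac2\pi\sqrt{\frac w\kappa}>0 .
\end{equation}
This leads to our main result.

\medskip\noindent\textbf{Theorem.} \emph{Assume Eq.~\eqref{DC}.}

\emph{(i) Let $0<t_l<t_r$ and $\epsilon>0$, and evaluate $\Gamma$ at $a_0=t_r$.
For all sufficiently small $V_i$, the chain is in the mixed phase whenever}
\begin{equation}\label{window}
 \frac{\pi V_i}{V_r-2\sqrt{t_lt_r}}<\ln\frac{2t_r}{V_r}
 <(\Gamma-\epsilon)\sqrt{V_i}.
\end{equation}
\emph{In this region the localized energies have DOS weight at least
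$c\sqrt{V_i}$.}

\emph{(ii) Fix $t$ and $V_r>2t$, and evaluate $\Gamma$ at $a_0=V_r/2$. As
$V_i\to0$,}
\[
 0\le u_--\ln\frac{V_r}{2}\le\frac{\pi V_i}{2(V_r-2t)},\qquad
 \big(\Gamma-o(1)\big)\sqrt{V_i}\le u_+-\ln\frac{V_r}{2}\le C\sqrt{V_i}.
\]

\noindent\emph{Proof.} By Eqs.~\eqref{law} and \eqref{Gamma},
$u>\ln a+(\Gamma-\epsilon)\sqrt{V_i}$ on a fixed disk around $z=2iw$ once $b$ is
small. By Eq.~\eqref{dos}, this disk has DOS weight at least $c\sqrt b$. This
gives the lower bound on $u_+$ in (ii). In region \eqref{window} we have
$|a-t_r|=O(\sqrt b)$, so the same argument with $a_0=t_r$ gives $u_+>\ln t_r$
and the stated weight. The upper bounds on $u_-$ in both parts follow from
Eq.~\eqref{minbound} with $v=0$. The remaining inequalities are
Eq.~\eqref{maxbound} and Herman's bound. $\square$

\medskip
Region \eqref{window} is nonempty for all small $V_i$. It exists, in particular,
for the hoppings and frequencies of Ref.~\cite{AD}. By part (ii), when $t_r$ is
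varied at fixed $t_lt_r$ and $V_r$, the width of the mixed phase lies between
two positive multiples of $\sqrt{V_i}$. The exponent $1/2$ matches the tangency
of the circle in Ref.~\cite{AD}, along which $2t_r-V_r\simeq2\sqrt{t_rV_i}$.
Near the band edge, the mobility edge is given to leading order by the curve
$\sqrt b\,\Psi(z)=\ln(2t_r/V_r)$.

\subsection{Phase boundaries at strong nonreciprocity}

Let $t_l\to0$ at fixed $t_r$, $V_r$ and $V_i$. By (K1), $u$ converges locally
uniformly to
\[
 \Phi(E)=\av{\ln|E-V_r\cos x-iV_i\cos y|}.
\]
This step is the limiting argument of Ref.~\cite{DK}. The limiting DOS fills the
rectangle $|\re E|\le V_r$, $|\im E|\le V_i$, and $\operatorname{supp}\mu$ stays
within $2t$ of it. Hence $u_\pm$ converge to the extrema of $\Phi$ on the
rectangle.

The level sets of $\av{\ln|E-V_r\cos x|}$ are confocal ellipses, so $\Phi$ is
nondecreasing in $|\re E|$. Exchanging the two potentials shows that it is also
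nondecreasing in $|\im E|$. The minimum is therefore at the center and the
maximum at a corner. The two differ, because $\nabla^2\Phi>0$ inside the
rectangle.

Both values are torus integrals of the Mahler-measure type, for which
dilogarithm evaluations are familiar \cite{Vandervelde}. Let
$\chi_2(\zeta)=\sum_{m\ge0}\zeta^{2m+1}/(2m+1)^2$. For $|\zeta|\le1$ and
$\im\zeta>0$, Jensen's formula and termwise integration give
\begin{equation}\label{chi}
 \av{\ln|2\cos x\pm2\zeta\cos y|}
 =\frac2\pi\im\int_0^{\pi/2}\arcsin(\zeta\cos y)\,dy=\frac2\pi\im\chi_2(\zeta).
\end{equation}
Put $V_>=\max(V_r,V_i)$ and $\lambda=\min(V_r,V_i)/V_>$. At the center, we use
Eq.~\eqref{chi} with $\zeta=i\lambda$. At a corner, the argument of the
logarithm is $(V_>/2)\,|4\cos^2(x/2)-4i\lambda\cos^2(y/2)|$. This splits into two
factors of the form \eqref{chi} with $\zeta=e^{i\pi/4}\sqrt\lambda$. The limiting
boundaries are therefore
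\begin{align}
 \text{onset of localization:}&\quad
 2t_r=V_>\exp\Big[\frac4\pi\im\chi_2\big(e^{i\pi/4}\sqrt\lambda\big)\Big],
 \label{on}\\
 \text{complete localization:}&\quad
 2t_r=V_>\exp\Big[\frac2\pi\im\chi_2(i\lambda)\Big].\label{full}
\end{align}
Every point strictly between these curves is in the mixed phase for small
$t_l$, whatever the ratio $V_i/V_r$. For $V_r=V_i$, summing the series gives the
approximate window $0.383<V_r/2t_r<0.558$. For $V_i\ll V_r$, the exponent in
Eq.~\eqref{on} is $(2/\pi)\sqrt{2V_i/V_r}$. This agrees with Eq.~\eqref{Gamma},
since $f=1$, $w=1$ and $\kappa=a$ at $t=0$.

\subsection{Extended and localized states under PBC}\label{pbc}

We take rings whose sizes satisfy $L\omega\to0$ modulo $2\pi$.
Appendix~\ref{finite} shows that their eigenvalues have the limiting
distribution $\mu$ in the localized region $u>\ln t_r$, and zero density where
$u<\ln t_r$. The remaining eigenvalues accumulate on the level set $u=\ln t_r$.

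In region \eqref{window}, Eq.~\eqref{minbound} gives a point with $\im E>V_i$
and $u<\ln t_r$. The function $\max(u,\ln t_r)$ is constant near this point and
unbounded, so it is not harmonic in the half-plane $\im E>V_i$. By
Appendix~\ref{finite}, a positive fraction of the ring eigenvalues then has
$\im E\ge V_i+\epsilon$ for some $\epsilon>0$. We now show that all these
states are extended.

The ratios $r_n=\varphi_{n+1}/\varphi_n$ obey $r_n=(E-V_n)/t-1/r_{n-1}$. Two
steps of this recursion map the upper half-plane into a fixed compact subset,
so they contract the hyperbolic metric uniformly. There is thus an attracting
solution $r(x_n,y_n)$ with $\av{\ln|r|}=\gamma$. It is analytic on a fixed
strip, because the contraction persists for slightly complex phases. Condition
\eqref{DC} then gives $\sum_{j=1}^n\ln|r(x_j,y_j)|=n\gamma+O(1)$.

On the ring, $\varphi_{n+L}=e^{\eta L}\varphi_n$ is the growing Floquet solution
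of the periodically continued chain. Its ratios form the attracting periodic
orbit, so they differ from $r(x_n,y_n)$ by $O(e^{-cn})$ for $1\le n\le L$. Hence
\[
 \ln|\psi_{n+1}/\psi_1|=n(\gamma-\eta)+O(1).
\]
Setting $n=L$ shows that $L(\gamma-\eta)=O(1)$. Therefore
$\max|\psi_n|\le C\min|\psi_n|$, and the inverse participation ratio (IPR) is of
order $1/L$.

Next take an eigenvector with $\gamma(E)\ge\eta+\epsilon$, under either boundary
condition. Apply Eq.~\eqref{good} of Appendix~\ref{wegner} with
$\epsilon'=\epsilon/6$. At each good site farther than $\ell$ from the ends,
$|\psi_n|$ is at most $Ce^{-\epsilon\ell/2}$ times the sum of the amplitudes at
$n\pm\ell$ and $n\pm\ell-1$. These sites thus carry a total weight
$O(e^{-\epsilon\ell})$. The set of $(E,\theta)$ for which a site is bad is closed.
Unique ergodicity therefore bounds the fraction of the remaining sites by
$4e^{-\ell^\sigma}$ for large $L$, uniformly in $E$ and $\theta$. Letting
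$\ell\to\infty$, we see that each such state concentrates on a vanishing
fraction of the chain. Its normalized participation ratio $1/(L\,\mathrm{IPR})$
tends to zero.

\subsection{Skin effect under OBC}\label{obc}

Under OBC the eigenvalues have the limiting distribution $\mu$ wherever
$\gamma>0$ (Appendix~\ref{finite}). The distribution of localized energies is
therefore the same as under PBC. An open-chain eigenvector has
$\varphi_{n+1}=(T_n)_{11}\varphi_1$. If $\gamma(E)\le\eta-\epsilon$, the uniform
bound in (K1) gives
\[
 |\psi_n|\le Ce^{-\epsilon n/2}|\psi_1| .
\]
Every such state is a skin mode. In the mixed phase these modes make up a
positive fraction of all states.

Conversely, for any fixed $C$, only $o(L)$ eigenvectors with
$\gamma\ge\eta+\epsilon$ satisfy $\max|\psi_n|\le C|\psi_1|$. For any fixed $m$
and $L>m$, their eigenvalues lie in the closed set
\[
 \{E:\gamma(E)\ge\eta+\epsilon,\ |(T_n)_{11}|\le Ce^{\eta n}\text{ for }n\le m\}.
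\]
As $m\to\infty$, these sets decrease to a set of energies at which the solution
with $\varphi_0=0$ grows more slowly than $e^{\gamma n}$. The measure $\mu$ has no
atoms, since $u$ is finite. By Appendix~\ref{finite}, the limiting set has
$\mu$-measure zero for almost every $\theta$. This proves the claim, in
probability over $\theta$.

\section{Conclusion}\label{conclusion}

We have shown that an imaginary potential with a second frequency splits the DL
transition of the nonreciprocal AAH chain for every $0<t_l<t_r$. The splitting
has exact order $\sqrt{V_i}$, and near the band edge it is described by the
scaling law \eqref{law}. The phase boundaries are common to PBC and OBC. They
obey the bound \eqref{global} and approach the curves \eqref{on} and
\eqref{full} as $t_l\to0$.

Three questions remain open. First, at general hoppings we have established the
mixed phase only near the $V_r$ axis. Second, $\Gamma$ is the coefficient for
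the outer band edge. Inner gap edges might localize earlier, so for the global
onset we have the exact exponent but only bounds on the prefactor. Third, our
localized states are defined by the LE and are shown to concentrate on a
vanishing fraction of the sites. We have not proved that each has a single
center, or that its IPR stays bounded away from zero.

\appendix

\section{The positive solution of the dual equation}\label{ground}

Positive quasiperiodic ground states have been constructed in other settings,
for example in Ref.~\cite{LWZ}. Here existence follows from (K3).

Let $\mathcal L_{a_0}$ act on measures on the circle. The operator
$\mathcal L_{a_0}+2t$ preserves positivity and multiplies the total mass by at
least $2a_0$. After normalization, it is a continuous map of the compact convex
set of probability measures into itself. The Schauder-Tychonoff theorem gives an
eigenmeasure of $\mathcal L_{a_0}$ with a real eigenvalue $e$.

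Its Fourier coefficients are bounded, satisfy $f_0=1$, and solve
\[
 t(f_{m+1}+f_{m-1})+2a_0\cos(m\omega_r)f_m=ef_m .
\]
By (K3) they decay exponentially, so the measure has an analytic density
$f\ge0$. If $f(k)=0$, the equation forces $f(k\pm\omega_r)=0$, and $f$ would
vanish on a dense set. Hence $f>0$. The number $e$ belongs to $\Sigma$, and
Eq.~\eqref{factor} gives $A\le e$. Thus $e=e(a_0)$.

To vary $a$, put $g(k)=f(k)f(k+\omega_r)$ and use the identity
\[
 f\,(e-\mathcal L_{a_0})(f\xi)=j(k)-j(k-\omega_r),\qquad
 j(k)=a_0g(k)[\xi(k)-\xi(k+\omega_r)] .
\]
Let $h$ be real analytic with $\av{fh}=0$. By Eq.~\eqref{DC}, we can solve
$j(k)-j(k-\omega_r)=fh$ in analytic functions. We fix the free constant by
$\av{j/g}=0$, and can then solve for $\xi$ in the same way. So
$(e-\mathcal L_{a_0})(f\xi)=h$ has an analytic solution, and the
Rayleigh-Schr\"odinger expansion in $d=a-a_0$ exists to every order.

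Truncating it after second order and normalizing gives a real $\tilde e$ and a
uniformly analytic $\tilde f=f+O(d)$ with
$(\tilde e-\mathcal L_a)\tilde f=O(|d|^3)$. The Fourier coefficients of
$\tilde f$ form an approximate eigenvector of $A$ at $x=0$, so
$\tilde e\le e(a)+O(|d|^3)$. Equation~\eqref{factor} gives
$e(a)\le\tilde e+O(|d|^3)$. We may therefore replace $\tilde e$ by $e(a)$. For
$d=O(\sqrt b)$, this is the function used in Sec.~\ref{edge}.

\section{Small singular values}\label{wegner}

We adapt to singular values the standard passage from large deviations to
Wegner-type bounds \cite{GS}. Let $T_-$ and $T_+$ be the transfer matrices from
$n-\ell$ to $n$ and from $n$ to $n+\ell$, acting on
$\boldsymbol\varphi_n=(\varphi_n,\varphi_{n-1})$. Call the site $n$ \emph{good} if
\[
 \|T_\pm\|<e^{(\gamma+\epsilon')\ell},\qquad
 \|T_+T_-\|>e^{2(\gamma-\epsilon')\ell}.
\]
By Eq.~\eqref{LDT}, a site is bad with probability at most $3e^{-\ell^\sigma}$.

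For a unit vector $v$, express $T_+$ and $T_-^{-1}$ in an orthonormal basis
containing $v$, and write $T_-$ as the adjugate of $T_-^{-1}$. The product
$T_+T_-$ becomes a sum of two rank-one matrices, which gives
\[
 \|T_+T_-\|\le\|T_+v\|\,\|T_-\|+\|T_+\|\,\|T_-^{-1}v\| .
\]
At a good site, every vector $v$ therefore satisfies
\begin{equation}\label{good}
 \|v\|\le e^{-(\gamma-3\epsilon')\ell}\big(\|T_+v\|+\|T_-^{-1}v\|\big).
\end{equation}

Choose $3\epsilon'<\min\gamma$, and let $\Pi$ project onto the good sites. For
any square-summable $\varphi$, the vectors $T_+\boldsymbol\varphi_n$ and
$T_-^{-1}\boldsymbol\varphi_n$ differ from $\boldsymbol\varphi_{n\pm\ell}$ by at
most $e^{C\ell}\sum_{|j-n|\le\ell}|((E-J)\varphi)_j|$. Summing the squares of
Eq.~\eqref{good} gives, for large $\ell$,
\[
 \|\Pi\varphi\|\le\tfrac12\|\varphi\|+e^{C'\ell}\|(E-J)\varphi\| .
\]
So the range of $\Pi$ meets the spectral subspace $|E-J|\le e^{-2C'\ell}$ only in
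zero. The traces of two projections with this property add up to at most one.
Hence $\nu_{E-J}(e^{-2C'\ell})\le3e^{-\ell^\sigma}$, which is Eq.~\eqref{weg}.

\section{Eigenvalue distribution of finite chains}\label{finite}

The approach is that of Refs.~\cite{GK,WWYZ}. We give the details needed for a
complex potential with two frequencies. The characteristic polynomials are
\[
 t^L(T_L)_{11}\quad\text{(OBC)},\qquad
 t^L\operatorname{tr}T_L-t_r^L-t_l^L\quad\text{(PBC)} .
\]
If $\gamma(E)>0$, Oseledets' theorem gives, for almost every $\theta$, solutions
$\varphi^\pm$ that decay at $\pm\infty$. Every solution not proportional to
$\varphi^+$ grows at rate $\gamma$ as $n\to+\infty$.

Suppose that $\varphi^+$ or $\varphi^-$ vanishes at a given site with positive
probability. By Poincar\'e recurrence it then vanishes at two sites, so $E$ is
an eigenvalue of a finite block. For each $\theta$ there are only countably many
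such $E$. By Fubini's theorem, for almost every $E$ with respect to any atomless
measure, $\varphi^\pm$ almost surely have no zeros.

Let $v^\pm(\theta)$ be the normalized initial vectors of $\varphi^\pm$, chosen
measurably. Let $p(\theta)$ be the row vector with $pv^-=1$ and $pv^+=0$. Then
\[
 T_L=g_L\,v^-(\theta+L\omega)\,p(\theta)+o(1),\qquad L^{-1}\ln|g_L|\to\gamma .
\]
For almost every $E$, the first components of $v^-$ and $p$ are almost surely
nonzero, and their distributions do not depend on $L$. Hence
$L^{-1}\ln|(T_L)_{11}|\to\gamma$ in probability. If $L\omega\to0$ modulo $2\pi$,
then $p(\theta)v^-(\theta+L\omega)\to1$ in probability, so
$L^{-1}\ln|\operatorname{tr}T_L|\to\gamma$ as well. Where $\gamma<\eta$, the term
$t_r^L$ dominates the PBC polynomial by (K1).

The normalized logarithm of the modulus of the polynomial thus converges in
measure to $u$ on $\{\gamma>0\}$ under OBC, and to $\max(u,\ln t_r)$ on
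$\{\gamma\ne\eta\}$ under PBC. The second statement extends to the half-planes
$|\im E|>V_i$. There $u$ is harmonic and nonconstant, so its level sets have
zero area. These logarithms are subharmonic and locally uniformly bounded above,
so they also converge locally in $L^1$, in probability. Applying $\nabla^2/2\pi$
gives the eigenvalue distributions stated in Secs.~\ref{pbc} and \ref{obc}, in
probability over $\theta$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133
(1980).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570
(1996).
\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett.
\textbf{80}, 2897 (1998).
\bibitem{Jiang} H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu, and S. Chen, Phys.
Rev. B \textbf{100}, 054301 (2019).
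\bibitem{Longhi} S. Longhi, Phys. Rev. Lett. \textbf{122}, 237601 (2019).
\bibitem{LZC} Y. Liu, Q. Zhou, and S. Chen, Phys. Rev. B \textbf{104}, 024201
(2021).
\bibitem{Avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{WWYZ} X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2304.02486.
\bibitem{Zhang} G. Zhang, B. Shao, L. Zhou, J. Gong, and W. Zhu,
arXiv:2605.25072.
\bibitem{Shao} B. Shao, W. Zhu, and L. Zhou, arXiv:2611.22336.
\bibitem{WYZ} Z. Wang, J. You, and Q. Zhou, arXiv:2306.04457.
\bibitem{AD} A. P. Acharya and S. Datta, arXiv:2306.09036.
\bibitem{DK} P. Duarte and S. Klein, J. Eur. Math. Soc. \textbf{21}, 2051
(2019); arXiv:1603.06851.
\bibitem{Bourgain} J. Bourgain, J. Anal. Math. \textbf{96}, 313 (2005).
\bibitem{Furman} A. Furman, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{33}, 797 (1997).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
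\bibitem{FK} B. Fuglede and R. V. Kadison, Ann. Math. \textbf{55}, 520 (1952).
\bibitem{Deninger} C. Deninger, J. Reine Angew. Math. \textbf{651}, 165 (2011);
arXiv:0712.0667.
\bibitem{DDP} P. G. Dodds, T. K.-Y. Dodds, and B. de Pagter, Math. Z.
\textbf{201}, 583 (1989).
\bibitem{AK} A. Avila and R. Krikorian, Ann. Math. \textbf{164}, 911 (2006).
\bibitem{BJ} J. Bourgain and S. Jitomirskaya, J. Stat. Phys. \textbf{108}, 1203
(2002).
\bibitem{AJ} A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. \textbf{12}, 93
(2010); arXiv:0805.1761.
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997),
Chap.~VI.
\bibitem{Vandervelde} S. Vandervelde, J. Number Theory \textbf{100}, 184 (2003).
\bibitem{LWZ} X. Liang, H. Wang, and Q. Zhou, arXiv:2203.14174.
\bibitem{GS} M. Goldstein and W. Schlag, Ann. Math. \textbf{154}, 155 (2001).
\end{thebibliography}
\end{document}
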